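\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}

\renewcommand\d{{\mathrm d}}
\newcommand\cR{{\mathcal R}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Reciprocal sums over intervals]%
{The Erd\H{o}s--Graham problem on reciprocal sums over intervals,\\
studied using Pad\'e approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Erd\H{o}s and Graham asked whether the reciprocals of the integers in two intervals
add up to an integer only finitely often. We settle this for each fixed value of the sum:
every rational number has only finitely many such representations.
If the intervals have $n$ elements in all, the sum is at most $2\log n+2$, and we prove
finiteness for all integer sums up to $(\log n)^{1-\eps}$ taken together.
The same holds for any fixed number of intervals whose elements are at least $n^\eps$.
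The proof turns a solution into a very good approximation to a value of the exponential
function. For larger sums the question remains open.
\end{abstract}

\maketitle
%==================================================

\section{Introduction}
\label{s1}

The subject of this paper is the equation
\begin{equation}
\label{EG}
\sum_{j\in I_1}\frac1j+\dots+\sum_{j\in I_k}\frac1j=r,
\end{equation}
in which $I_1,\dots,I_k$ are \emph{intervals}, that is, non-empty finite sets of consecutive
positive integers. They are allowed to overlap. Throughout, $n=|I_1|+\dots+|I_k|$ is the
number of terms, so that
\begin{equation}
\label{triv}
0<r\le k(\log n+1).
\end{equation}

For $k=1$, K\"ursch\'ak~\cite{Ku}, extending a result of Theisinger~\cite{Th}, proved in 1918
that $r$ is an integer only if $I_1=\{1\}$. Erd\H{o}s and Niven~\cite{EN} showed that
distinct intervals give distinct sums. For $k=2$ there are less obvious solutions, such as
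$$
\Bigl(\frac12+\frac13\Bigr)+\frac16
=\Bigl(\frac13+\frac14+\frac15+\frac16\Bigr)+\frac1{20}=1.
$$
Erd\H{o}s and Graham~\cite{ErG} asked whether only finitely many pairs of intervals make $r$
an integer, and suggested that this may be so for every fixed $k$.
This is Problem~288 in Bloom's list~\cite{Bl}, where it is recorded as open even for $|I_2|=1$.
We know of no earlier finiteness result even when $|I_2|=1$ and $r=1$.

The divisibility arguments that work for $k=1$ break down here, because one huge
denominator in $I_2$ might cancel all the primes occurring in $I_1$.
The sum over $I_1$ would then be extraordinarily close to $r$, and our first result
excludes this. Write $H_t=1+\frac12+\dots+\frac1t$. For $0<\eps<1$ and $x\ge1$ put
$$
\cR_\eps(x)=\bigl\{r\in\mathbb Q:\ 0<r\le(\log x)^{1-\eps},\
\operatorname{den}(r)\le(\log x)^{1/\eps}\bigr\},
$$
where $\operatorname{den}(r)$ is the denominator of $r$. This set is finite, and it can only grow when
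$x$ increases or $\eps$ decreases. It contains any given positive rational number
once $x$ is large.

\begin{Thm}
\label{th:low}
Given $k\ge1$ and $0<\eps<1$, there are positive integers $J=J(k,\eps)$ and $N_0=N_0(k,\eps)$
with the following property. If $N\ge N_0$, the integers $a_1,b_1,\dots,a_k,b_k$ lie in
$[N^\eps,N]$, and $r\in\cR_\eps(N)$, then
\begin{equation}
\label{low}
\biggl|\sum_{i=1}^k(H_{b_i}-H_{a_i})-r\biggr|>N^{-J}.
\end{equation}
\end{Thm}

The closest earlier work is that of Lim and Steinerberger~\cite{LS}, which concerns $k=r=1$
and goes in the opposite direction. They showed that if $H_b-H_a$ is very close to~$1$, then
$(2b+1)/(2a+1)$ is a convergent of~$e$, and they found infinitely many pairs with
$|H_b-H_a-1|\le a^{-2}(\log a)^{-5/4+\delta}$ for any $\delta>0$. Our exponent $J$ is far larger than~$2$.
What matters for \eqref{EG} is that several intervals are allowed and that $r$ may grow.

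The expansion used in \cite{LS} also shows where the difficulty lies.
With $x=a+\frac12$ and $y=b+\frac12$, the relation $H_b-H_a=1+O(x^{-4})$ leads to
$$
24xy-(24x^2+1)e+e^{-1}=O(x^{-2}).
$$
The box principle produces equally small linear forms with coefficients this large, so
a linear independence measure for $1$, $e$, $e^{-1}$ gives no contradiction.
We use instead the whole asymptotic expansion, for many powers of $\exp(H_b-H_a)$ at once.

Theorem~\ref{th:low} and a separation of the intervals according to size give our main result.

\begin{Thm}
\label{main}
Let $k\ge1$ and $0<\eps<1$. Equation \eqref{EG} has only finitely many solutions
$(I_1,\dots,I_k,r)$ such that
\begin{itemize}
\item[(a)] $r\in\cR_\eps(n)$; and
\item[(b)] every element of $I_1\cup\dots\cup I_k$ is at least $n^\eps$.
\end{itemize}
\end{Thm}

No upper bound is imposed on the denominators. Here is a simple consequence.

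\begin{cor}
\label{cor:1}
For $N\ge2$, let $b$ be the largest integer with $\frac1N+\dots+\frac1b<1$.
The least number of unit fractions with sum $1-(\frac1N+\dots+\frac1b)$ tends to infinity with~$N$.
\end{cor}

For two intervals, an argument with primes makes condition (b) unnecessary.

\begin{Thm}
\label{two}
Let $k=2$ and $0<\eps<1$. Equation \eqref{EG} has only finitely many solutions with
$r\in\cR_\eps(n)$. In particular, only finitely many pairs of intervals have as their
reciprocal sum an integer not exceeding $(\log n)^{1-\eps}$.
\end{Thm}

\begin{cor}
\label{cor:2}
Every rational number is the reciprocal sum of only finitely many pairs of intervals.
\end{cor}

Thus the question of Erd\H{o}s and Graham has a positive answer for each fixed integer.
We do not settle it in full: the integers between $(\log n)^{1-\eps}$ and the bound
$2\log n+2$ of \eqref{triv} are not covered (see Section~\ref{s5.1}).

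Our tools have the following origins. The proof of Theorem~\ref{th:low} uses the method of
Siegel~\cite{Si} and Shidlovskii~\cite{Sh}. It imposes several vanishing conditions at once,
as in the graded Pad\'e approximations of Chudnovsky~\cite{Ch}, Zudilin~\cite{Zu} and
Fischler and Rivoal~\cite{FR}. In~\cite{FR} a non-degeneracy condition is verified in order to apply the zero
estimate. We avoid this by passing to a subspace of extremal slope, a device
familiar from the work of Faltings and W\"ustholz~\cite{FW}. Playing a large space of
polynomials against an expansion at infinity goes back to Runge~\cite{Ru}; see also
Corvaja and Zannier~\cite{CZ}.

Theorems~\ref{th:low}, \ref{main} and~\ref{two} are proved in Sections~\ref{s2}, \ref{s3}
and~\ref{s4}. Section~\ref{s5} contains two further remarks.

\section{Distance from harmonic sums to rational numbers}
\label{s2}

We need two lemmas. The first replaces exponentials of harmonic sums by Laurent polynomials
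with rational coefficients. Put $s=2k$. For a vector $\mathbf t=(a_1,b_1,\dots,a_k,b_k)$
of positive integers, write
$$
S(\mathbf t)=\sum_{i=1}^k(H_{b_i}-H_{a_i}).
$$

\begin{Lem}
\label{lem:As}
Let $m\ge0$ and $M\ge1$ be integers. There is a Laurent polynomial $E_m$ in $s$ variables,
with rational coefficients and with all exponents in $(-m-M,m]$, such that
\begin{equation}
\label{Em}
E_m(\mathbf t)=e^{-mS(\mathbf t)}\bigl(1+O(\tau^{-M})\bigr).
\end{equation}
Here $\tau$ is the least coordinate of $\mathbf t$, and the implied constant depends only on $k$, $m$, $M$.
\end{Lem}

\begin{proof}
By the Euler--Maclaurin formula, $H_t-\log t-\gamma$ has an asymptotic expansion
$\frac1{2t}-\frac1{12t^2}+\dotsb$ with rational coefficients and no constant term;
here $\gamma$ is Euler's constant. Multiply it by an integer $h$ and exponentiate.
We obtain a polynomial $G_h\in\mathbb Q[x]$ of degree less than $M$, with $G_h(0)=1$, such that
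$$
t^hG_h(1/t)=e^{h(H_t-\gamma)}\bigl(1+O(t^{-M})\bigr).
$$
Now take
$$
E_m=\prod_{i=1}^kX_i^{m}G_m(1/X_i)\,Y_i^{-m}G_{-m}(1/Y_i).
$$
On substituting $X_i=a_i$ and $Y_i=b_i$ the constant $\gamma$ cancels, and \eqref{Em} follows.
\end{proof}

The second lemma concerns only the exponential function. Let
$V=V_0\oplus\dots\oplus V_{D-1}$, where each $V_m$ is a coordinate space over~$\mathbb Q$.
We write $v_m$ for the component of $v\in V$ in $V_m$, and $|\cdot|$ for the maximum norm.
A vector is \emph{homogeneous} if it lies in some $V_m$. A subspace $U$ is \emph{graded} if it is the
sum of the spaces $U_m=U\cap V_m$.

\begin{Lem}
\label{lem:Pade}
Let $0<\eps<1$, $\omega>0$ and $\kappa=4+\lceil6(\omega+2)/\eps^2\rceil$.
Let $\Phi\colon V\to\mathbb Q^d$ be a linear map, where $\dim V\ge\kappa d>0$.
If $Q$ is large enough in terms of $\eps$, $\omega$, $V$ and $\Phi$, then for every $r\in\cR_\eps(Q)$ there
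is a non-zero graded subspace $U\subseteq V$ that is spanned by integer vectors $v$ satisfying
\begin{equation}
\label{small}
|v|\le Q\qquad\text{and}\qquad
\biggl|\sum_{m=0}^{D-1}e^{mr}\Phi(v_m)\biggr|\le Q^{-\omega}.
\end{equation}
\end{Lem}

\begin{proof}
Among the non-zero graded subspaces $W$ of $V$, fix one for which $\dim\Phi(W)/\dim W$ is least.
This is possible because the ratio takes finitely many values. Put $\mu=\dim W$ and $\nu=\dim\Phi(W)$.
Comparison with $V$ gives $\mu\ge\kappa\nu$. Fix a basis $w_1,\dots,w_\mu$ of $W$ consisting of
homogeneous integer vectors, say $w_j\in V_{m_j}$. If $\nu=0$, these vectors satisfy \eqref{small}
for large $Q$, and we take $U=W$. So assume that $\nu\ge1$.

In what follows $Q$ is large, and the implied constants depend on neither $Q$ nor~$r$.
Put $q=\operatorname{den}(r)$ and
$$
y=\log Q,\qquad L=\biggl\lfloor\frac{\eps y}{2\log y}\biggr\rfloor,\qquad
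T=\biggl\lfloor\frac{(\mu-1)L}{\nu}\biggr\rfloor.
$$
Then
\begin{equation}
\label{LT}
L\le\mu L-\nu T<L+\nu,\qquad (\kappa-2)L\le T\le\mu L.
\end{equation}
Since $r\le y^{1-\eps}$, $q\le y^{1/\eps}$ and $L\le y$, we also have
\begin{equation}
\label{rq}
r/L\le y^{-\eps/2}<1,\qquad L!\,q^L\le y^{(1+1/\eps)L}\le Q^{(1+\eps)/2},
\qquad e^{O(L)}=Q^{o(1)}.
\end{equation}

\smallskip
\emph{The auxiliary function.} We look for integers $x_{jl}$, not all zero, such that
$$
f(z)=\sum_{j=1}^\mu\sum_{l=0}^{L-1}x_{jl}\,\frac{z^l}{l!}\,e^{m_jz}\,w_j
=\sum_{m=0}^{D-1}e^{mz}P_m(z)
$$
satisfies
\begin{equation}
\label{van}
R(z):=\Phi(f(z))=O(z^T)\quad\text{as $z\to0$}.
\end{equation}
Here $P_m$ is a polynomial of degree less than $L$ with coefficients in $W_m$.
The $i$-th derivative of $z^le^{mz}/l!$ at~$0$ is $0$ for $i<l$, and is the integer
$\binom ilm^{i-l}\le D^i$ otherwise. Choose a basis of $\Phi(W)$ in which all the $\Phi(w_j)$ have
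integer coordinates. Then \eqref{van} is a system of $\nu T$ linear equations in $\mu L$ unknowns,
with integer coefficients of size $O(D^T)$.

Siegel's lemma \cite[Lemma~2.9.1]{BG} states that $\rho$ homogeneous linear equations in $\sigma>\rho$ unknowns,
with integer coefficients bounded by $A\ge1$, have a non-zero integer solution bounded by
$(\sigma A)^{\rho/(\sigma-\rho)}$. By \eqref{LT} the exponent is at most $\mu$ in our case. We therefore get a solution with
\begin{equation}
\label{size}
|x_{jl}|\le e^{O(L)},\qquad\text{and so}\qquad
|R^{(i)}(0)|\le e^{O(L)}D^i\quad\text{for all $i\ge0$}.
\end{equation}

\smallskip
\emph{The zero estimate.} Let $U_m\subseteq W_m$ be the span of the coefficients of $P_m$, and let
$U=\bigoplus_mU_m$. This is a non-zero graded subspace. Put $\mu'=\dim U\le\mu$ and $\nu'=\dim\Phi(U)$.
By the choice of $W$,
\begin{equation}
\label{slope}
\nu'\ge\mu'\nu/\mu.
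\end{equation}

In a homogeneous basis of $U$, each of the $\mu'$ coordinates of $f$ is some $e^{mz}$ times a polynomial
in $\mathbb Q[z]$ of degree less than $L$. The polynomials belonging to the same $m$ are
linearly independent over $\mathbb Q$, since otherwise the coefficients of $P_m$ would lie in a hyperplane of
$U_m$. They are therefore independent over $\mathbb C$. As the functions $e^{mz}$ are
linearly independent over $\mathbb C(z)$, the coordinates of $f$ are linearly independent entire functions.
Their Wronskian thus has the form
\begin{equation}
\label{Wr}
\det\bigl(f(z),f'(z),\dots,f^{(\mu'-1)}(z)\bigr)=e^{cz}\Delta(z),
\end{equation}
where $c$ is an integer and $\Delta$ is a non-zero polynomial of degree at most $\mu'L$.

By \eqref{van}, there are $\nu'$ independent linear forms on $U$ that send $f$ to a function vanishing to
order at least $T$ at~$0$. Using them as part of a new coordinate system multiplies the Wronskian
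by a non-zero constant, and shows that $\Delta$ vanishes to order at least $\nu'(T-\mu)$ at~$0$.
Let $h$ be the order of $\Delta$ at $r$. Since $r\ne0$, we find from \eqref{slope} and \eqref{LT} that
$$
h\le\mu'L-\nu'(T-\mu)\le\frac{\mu'}{\mu}\,(\mu L-\nu T+\nu\mu)\le L+\nu(\mu+1).
$$
The $h$-th derivative of \eqref{Wr} does not vanish at $r$. It is a sum of determinants formed from
derivatives of $f$ of order at most $h+\mu'-1\le2L$. Hence the vectors $f^{(i)}(r)$, $0\le i\le2L$,
span $U\otimes\mathbb R$.

For $0\le i\le2L$ define $v^{[i]}\in U$ by its components
$$
v^{[i]}_m=L!\,q^L\,\Bigl(\frac{\d}{\d z}+m\Bigr)^iP_m(z)\Big|_{z=r}.
$$
These are integer vectors, because $L!\,q^Lr^l/l!\in\mathbb Z$ for $0\le l<L$. Moreover,
\begin{equation}
\label{vf}
\sum_{m=0}^{D-1}e^{mr}v_m^{[i]}=L!\,q^Lf^{(i)}(r).
\end{equation}
Multiplying the $m$-th component by $e^{mr}$, for every $m$, is an automorphism of $U\otimes\mathbb R$.
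So the vectors $v^{[i]}$ span $U$.

\smallskip
\emph{The upper bounds.} By \eqref{size} and \eqref{rq},
$$
|v^{[i]}|\le L!\,q^L\,D^i\,e^{O(L)}e^r\le Q^{(1+\eps)/2+o(1)}\le Q.
$$
By \eqref{LT} we have $L\le(\kappa-4)L\le T-i\le\mu L$. Taylor's formula, together with \eqref{van},
\eqref{size} and the inequality $l!\ge(l/e)^l$, gives
\begin{align*}
|R^{(i)}(r)|
&\le e^{O(L)}D^i\sum_{l\ge T-i}\frac{(Dr)^l}{l!}
\le e^{O(L)}D^ie^{Dr}\frac{(Dr)^{T-i}}{(T-i)!}\\
&\le e^{O(L)}\Bigl(\frac rL\Bigr)^{T-i}
\le e^{O(L)}y^{-\eps(\kappa-4)L/2}.
\end{align*}
Since $L\log y\ge\eps y/3$, the last expression is at most
$Q^{-\eps^2(\kappa-4)/6+o(1)}\le Q^{-\omega-1}$. Applying $\Phi$ to \eqref{vf} and using $L!\,q^L\le Q$,
we obtain the second inequality in \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th:low}}]
Let $\kappa$ be as in Lemma~\ref{lem:Pade} with $\omega=2s+1$, and put
$$
C=\lceil(s+2)/\eps\rceil,\qquad D=\kappa(C+3)^s,\qquad M=CD,\qquad J=(s+2)D.
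$$
In this proof the implied constants depend only on $k$ and $\eps$.

For $0\le m<D$, let $V_m$ be a copy of the space of polynomials over $\mathbb Q$ in $s$ variables,
of degree less than $D$ in each variable. We use the coefficients as coordinates. With $E_m$ as in
Lemma~\ref{lem:As}, define
$$
\Phi(v_0,\dots,v_{D-1})=\sum_{m=0}^{D-1}v_mE_m.
$$
The values of $\Phi$ are Laurent polynomials over $\mathbb Q$ with all exponents in $(-D-M,2D]$.
Such Laurent polynomials form a space of dimension $d=(3D+M)^s=(C+3)^sD^s$, while
$$
\dim V=D^{s+1}=\kappa d.
$$
The map $\Phi$ depends only on $k$ and $\eps$. So for large $N$ we may apply Lemma~\ref{lem:Pade} with $Q=N^D$
to any $r\in\cR_\eps(N)\subseteq\cR_\eps(Q)$. Let $U$ be the subspace that it provides.

Suppose that \eqref{low} fails at $\mathbf t=(a_1,b_1,\dots,a_k,b_k)$, that is,
$|S(\mathbf t)-r|\le Q^{-s-2}$. We have $\tau^{-M}\le N^{-\eps M}\le Q^{-s-2}$, so \eqref{Em} yields
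\begin{equation}
\label{one}
e^{mr}E_m(\mathbf t)=1+O(Q^{-s-2}),\qquad 0\le m<D.
\end{equation}

Choose a multi-index $\alpha$ of least total order such that $\partial^\alpha u(\mathbf t)\ne0$ for some
$m$ and some $u\in U_m$. It exists because $U\ne0$, and its order is at most $sD$.
The linear form
$$
\Lambda(v)=\sum_{m=0}^{D-1}\partial^\alpha v_m(\mathbf t)
$$
does not vanish at the homogeneous vector $u\in U$. Hence there is an integer vector $v\in U$ that satisfies
\eqref{small} and has $\Lambda(v)\ne0$. As $\Lambda(v)$ is an integer,
\begin{equation}
\label{int}
|\Lambda(v)|\ge1.
\end{equation}

Consider the real Laurent polynomial $F=\sum_me^{mr}v_mE_m$. Its coefficients are at most $Q^{-2s-1}$ in
absolute value, its exponents are at most $2D$, and the coordinates of $\mathbf t$ lie in $[1,N]$. Therefore
$$
\partial^\alpha F(\mathbf t)=O(Q^{-2s-1}N^{2sD})=O(Q^{-1}).
$$
On the other hand, $v_m\in U_m$ because $U$ is graded. So all derivatives of $v_m$ of lower order than $\alpha$
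vanish at $\mathbf t$. Also $\partial^\alpha v_m(\mathbf t)=O(QN^{sD})=O(Q^{s+1})$.
By Leibniz's rule and \eqref{one},
$$
\partial^\alpha F(\mathbf t)=\sum_{m=0}^{D-1}e^{mr}E_m(\mathbf t)\,\partial^\alpha v_m(\mathbf t)
=\Lambda(v)+O(Q^{-1}).
$$
Thus $\Lambda(v)=O(Q^{-1})$, which contradicts \eqref{int} when $N$ is large.
\end{proof}

\section{The proof of the main theorem}
\label{s3}

The following classical fact reduces Theorem~\ref{main} to bounding~$n$.

\begin{Lem}
\label{lem:fin}
For given $n$ and $r$, the equation $1/x_1+\dots+1/x_n=r$ has only finitely many solutions in
positive integers.
\end{Lem}

\begin{proof}
We may assume that $r>0$. The least $x_i$ is at most $n/r$. Move its reciprocal to the right-hand side
and use induction on~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
With $J$ as in Theorem~\ref{th:low}, define integers $A_0<A_1<\dots<A_{k+1}$ by $A_0=1$ and
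$$
\eps_j=\frac{\eps}{2(A_j+1)},\qquad A_{j+1}=(A_j+1)\,J(k,\eps_j)+1\qquad(0\le j\le k).
$$
They depend only on $k$ and $\eps$.

Take a solution of \eqref{EG} that satisfies (a) and (b), and suppose that $n$ is large in terms of $k$ and $\eps$.
Write $I_i=\{a_i+1,\dots,b_i\}$, so that the sum over $I_i$ is $H_{b_i}-H_{a_i}$.
The $k+1$ ranges $(n^{A_j},n^{A_{j+1}}]$, $0\le j\le k$, are disjoint, so one of them contains none of
$a_1,\dots,a_k$. Fix its index $j$ and put $N=n^{A_j+1}$. Call $I_i$ \emph{near} if $a_i\le n^{A_j}$, and
\emph{far} if $a_i>n^{A_{j+1}}$.

For a near interval, (b) gives
$$
N^{\eps_j}=n^{\eps/2}\le n^\eps-1\le a_i<b_i\le n^{A_j}+n\le N.
$$
The far intervals supply at most $n$ terms, each less than $n^{-A_{j+1}}$. Consequently
$$
\biggl|\sum_{I_i\ \mathrm{near}}(H_{b_i}-H_{a_i})-r\biggr|\le n^{1-A_{j+1}}=N^{-J(k,\eps_j)}.
$$
By adding terms $H_N-H_N$ we may regard the sum as having exactly $k$ terms. Since
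$r\in\cR_\eps(n)\subseteq\cR_{\eps_j}(N)$, this contradicts Theorem~\ref{th:low}.

So $n$ is bounded. By (a) there are then finitely many possibilities for $r$, and
Lemma~\ref{lem:fin} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:1}}]
Suppose that, for some fixed $k$ and infinitely many $N$, the remainder is a sum of $k-1$ unit fractions.
The remainder is at most $1/(b+1)$, so their denominators exceed $b$. Regarding these denominators as
one-element intervals, we get infinitely many solutions of \eqref{EG} with $r=1$ and $I_1=\{N,\dots,b\}$.
As $b\sim eN$, we have $3\le n\le N^2$ for large $N$. Then (a) and (b) hold with $\eps=\frac12$,
contrary to Theorem~\ref{main}.
\end{proof}

\section{The case of two intervals}
\label{s4}

We use Bertrand's postulate and the Sylvester--Schur theorem~\cite{Er}. The latter states that a product of
$\ell$ consecutive integers, all greater than $\ell$, has a prime factor greater than~$\ell$.

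\begin{Lem}
\label{lem:prime}
If $I$ is an interval with $\ell\ge2$ elements, then some prime $p>\ell/2$ divides exactly one element of~$I$.
\end{Lem}

\begin{proof}
Let $I=\{a+1,\dots,b\}$, where $b=a+\ell$. If $a\ge\ell$, then some prime $p>\ell$ divides an element of $I$,
and it cannot divide two. If $a<\ell$, then $a<b/2$, and any prime $p$ with $b/2<p\le b$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{two}}]
We may assume that $\eps\le\frac12$. By Lemma~\ref{lem:fin} it is enough to consider solutions with $n$ large.
Write $I_i=\{a_i+1,\dots,b_i\}$, with $b_1\le b_2$.

We claim that $b_1>n/4$. If not, then $|I_1|\le n/4$ and $|I_2|\ge3n/4$. By Lemma~\ref{lem:prime}, some prime
$p>3n/8$ divides exactly one element of $I_2$. Since $p>b_1$, it divides no element of $I_1$.
Hence $p$ divides $\operatorname{den}(r)$. This is impossible for large $n$, as
$\operatorname{den}(r)\le(\log n)^{1/\eps}$.

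For $i=1,2$ we have
$$
\log\frac{b_i+1}{a_i+1}\le\sum_{j\in I_i}\frac1j\le r\le(\log n)^{1-\eps}\le\tfrac14\log n.
$$
It follows that $a_i+1\ge b_in^{-1/4}>n^{3/4}/4\ge n^\eps$. So condition (b) holds, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:2}}]
A fixed rational $r>0$ lies in $\cR_{1/2}(n)$ for all large $n$. These $n$ are covered by Theorem~\ref{two},
and the remaining ones by Lemma~\ref{lem:fin}.
\end{proof}

\section{Miscellaneous}
\label{s5}

\subsection{{\tt The remaining range}}
\label{s5.1}

By Theorem~\ref{two} and \eqref{triv}, an infinite sequence of pairs of intervals with integer sums would have
$r=(\log n)^{1-o(1)}$. Our proof stops short of this range, because Lemma~\ref{lem:Pade} needs $r$ to be
much smaller than the degree $L$, which is of order $\log N/\log\log N$.

The simplest case left open is
\begin{equation}
\label{hard}
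H_b+\frac1c=r,\qquad b,c,r\ \text{positive integers}.
\end{equation}
Theorem~\ref{th:low} does show that, for every $0<\delta\le\frac12$, only $O(X^\delta)$ integers $r\le X$ occur in
\eqref{hard}. Indeed, in any solution $\log b=r+O(1)$. Every prime in $(b/2,b]$ divides $c$, so
$c>e^{b/3}$ for large $b$ by the prime number theorem. Suppose that $(b',c',r')$ is a second solution with
$0<r'-r\le\frac12r^{1-\delta}$, and put $N=\max(b,b')$. For large $r$ we have $b,b'\in[N^{1/2},N]$ and
$r'-r\in\cR_\delta(N)$, whereas
$$
|H_{b'}-H_b-(r'-r)|=\Bigl|\frac1c-\frac1{c'}\Bigr|<e^{-\sqrt N/3}.
$$
This contradicts \eqref{low}. So each large value $r$ is followed by a gap of more than $\frac12r^{1-\delta}$,
and the bound follows.

\subsection{{\tt Arithmetic progressions}}
\label{s5.2}

Section~\ref{s2} uses only one property of $H_t$: apart from an additive constant, $H_t-\log t$ has an asymptotic
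expansion in powers of $1/t$ with rational coefficients. The same is true of $\sum_{j=1}^t1/(j+\theta)$ for any
fixed rational $\theta>-1$. Theorem~\ref{th:low} therefore holds for these sums too, with $N_0$ depending also
on~$\theta$. The choice $\theta=-\frac12$ covers blocks of consecutive odd denominators.

\end{document}
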